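# The Stein effect for Fréchet means: three groups and two moments suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCormack and Hoff proved that their geodesic James–Stein estimator of $n$ Fréchet means in Hadamard spaces beats the unbiased estimator. They assume bounds on all moments, a growth condition on the distance to the shrinkage point, and that $n$ exceeds an unspecified threshold. We remove the growth condition, use only third moments, and determine the threshold up to an absolute constant. We also show that no estimator with a single shrinkage weight works under a moment bound of order less than three. We then construct an estimator with coordinate-dependent weights that dominates for every $n\ge3$, assuming only uniformly integrable squared errors. Its risk bound has the Gaussian constant $(n-2)^2$, up to any prescribed relative error.

## 1. Setting and earlier work

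Let $X_1,\dots,X_n$ be independent, square-integrable random points in separable Hadamard spaces, which may differ with $i$. Let $\theta_i$ be the Fréchet mean of $X_i$, and fix shrinkage points $\psi_i$. Write $[x,y]_t$ for the point a fraction $t$ of the way along the geodesic from $x$ to $y$. Put
$$R_i=d(X_i,\theta_i),\qquad T_i=d(X_i,\psi_i),\qquad r_i=d(\theta_i,\psi_i),\qquad \sigma_i^2=ER_i^2,$$
$$V=\sum_i\sigma_i^2,\qquad D=\sum_i r_i^2,\qquad S=\sum_iT_i^2 .$$
The risk of an estimator is $\mathcal R(\delta)=\sum_iE\,d(\delta_i,\theta_i)^2$, so $\mathcal R(X)=V$. For known $V>0$, the estimator of McCormack and Hoff [10] is
$$\delta_j^{MH}=[X_j,\psi_j]_{\min(1,V/S)} .$$

Their main result (Theorem 3 in the arXiv version, which is the version we quote) is as follows. Suppose $V=n\sigma^2$ with $\sigma$ fixed, $ER_i^k\le m_k$ for every $k$, and $D\le n^2/a_n$ with $a_n\to\infty$. Then $\mathcal R(\delta^{MH})<V$ for all sufficiently large $n$. Without the restriction on $D$, they obtain the weaker conclusion $\limsup\mathcal R(\delta^{MH})/n\le\sigma^2$.

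I know of no stronger domination theorem for general Hadamard spaces. The results of [15, 16] concern Gaussian-type models on particular manifolds.

More is known in $\mathbb R^n$.

- For Gaussian errors, $X$ is inadmissible exactly when $n\ge3$ (Stein [12]).
- James and Stein [9] treated non-normal errors with bounded fourth moments. Brown [2] treated general location families under regularity conditions.
- Shinozaki [11] gave explicit dominating estimators in terms of second and fourth moments. Xu [14] used second and third moments, for sign-invariant errors.
- Evans and Stark [5] considered errors representable as stopped Brownian motion. An apparent error in their proof is reported in [6].
- Fathi, Goldstein, Reinert and Saumard [6] proved risk bounds without symmetry, using Stein kernels and zero biasing. Their bounds involve inverse moments of $|X|$ and are aimed at high dimensions.

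To my knowledge, Theorems 2–4 below are new even in $\mathbb R^n$.

## 2. Results

All upper bounds hold for all $\theta$ and $\psi$. Numerical constants are not optimized.

### A single shrinkage weight

**Theorem 1.** Let $s=\max_i\sigma_i>0$ and $m=\sum_iER_i^3<\infty$.

**(a)** If $\varepsilon:=2s/\sqrt V+18m/V^{3/2}<1$, then
$$\mathcal R(\delta^{MH})\le V-(1-\varepsilon)\frac{V^2}{V+D}.$$

**(b)** Suppose $0<a\le b$, $s\le0.3\sqrt b$ and $a<2V-4s^2-18m/\sqrt b$. Then the estimator with components $[X_j,\psi_j]_{a/\max(b,S)}$ has risk less than $V$.

In the setting of [10], put $\kappa=m_3/\sigma^3\ge1$. Then $s\le\kappa^{1/3}\sigma$, so $\varepsilon\le20\kappa/\sqrt n$. Hence **$\delta^{MH}$ dominates $X$ whenever $n>400\kappa^2$, with no restriction on $D$.** In Hilbert spaces, $V^2/(V+D)$ is the gain of the best non-random common weight, so (a) is an oracle inequality with relative error.

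For equal variances, (b) applies for every $n\ge3$, with $a=(n-2)\sigma^2$ and $b>\max\{a,(54\kappa\sigma)^2\}$.

### Second moments only

For $a,b>0$ and $0<\eta\le1$, put $\rho=\sqrt{b+S}$ and $\rho_i=\sqrt{b+S-T_i^2}$. Define
$$W_j=\frac1{\rho^2}+\eta\sum_{i:\,i\ne j}\frac{T_i^2}{\rho_j^2}\cdot\frac1{\rho\rho_i},\qquad \delta_j^{a,b,\eta}=[X_j,\psi_j]_{\min(1,aW_j)}. \tag{1}$$
The first term is Stein's original weight [12]. When one coordinate is much farther from its target than the others, the second term shrinks the others more strongly. The resulting gain pays for rare large errors in the distant coordinate.

**Theorem 2.** Let $n\ge3$, $\sigma_i=\sigma>0$ for all $i$, and $0<\eta<1/10$. Suppose $K\ge\sigma$ satisfies
$$E[R_i^2;R_i>K]\le\eta\sigma^2/30\quad\text{for all }i. \tag{2}$$
Take $a=(n-2)\sigma^2$ and $b\ge(126K^3/(\eta\sigma^2))^2$. Then
$$\mathcal R(\delta^{a,b,\eta})\le n\sigma^2-(1-10\eta)\frac{(n-2)^2\sigma^4}{b+n\sigma^2+D}. \tag{3}$$

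For unequal known variances $\sigma_i^2>0$, suppose the hypotheses hold in the rescaled metrics $d/\sigma_i$. Compute the weights in those metrics and multiply the $j$-th weight by $\min_i\sigma_i^2/\sigma_j^2$. The resulting estimator has risk less than $V$.

For any uniformly integrable family of squared errors and any $\eta$, some $K$ satisfies (2). The constant $b$ does not depend on $n$ or on the spaces. In particular, $X$ is inadmissible in every location family on $\mathbb R^n$, $n\ge3$, whose errors are independent and centered with finite positive variances.

With more groups, neither known variances nor uniform integrability is needed.

**Theorem 3.** **(a)** Suppose $0<s\le K$, $\sigma_i\le s$ for all $i$, and $\sum_iE[R_i^2;R_i\le K]\ge13s^2$. With $b=(16nK)^2$,
$$\mathcal R(\delta^{s^2,b,1})\le V-\frac{10s^4}{b+V+D}.$$

**(b)** Let $\mathcal F$ be a nonempty family of laws on $[0,\infty)$ with uniformly bounded second moments. Consider the model in which each $R_i$ has its law in $\mathcal F$.

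- Suppose the point mass at $0$ is not in the weak closure of $\mathcal F$. Then for all $n\ge n_0(\mathcal F)$ and all Hadamard spaces, one estimator has risk less than $V$ throughout the model.
- Suppose it is in the weak closure. Then no such estimator exists on $\mathbb R^n$, for any $n$.

### Sharpness

Let $\mathcal P_n(p,\kappa)$ be the class of product laws on $\mathbb R^n$ with unit variances and $E|X_i-\theta_i|^p\le\kappa$. Take $\psi=0$.

**Theorem 4.** **(a)** If $n<\kappa^2/4$, some law in $\mathcal P_n(3,\kappa)$ has $\mathcal R(\delta^{MH})>n$.

**(b)** If $2\le\kappa\le\sqrt n$, some law in $\mathcal P_n(3,\kappa)$ has $D=0$ and $\mathcal R(\delta^{MH})\ge\kappa\sqrt n/32$.

**(c)** Let $n\ge1$, $2<p<3$ and $\kappa>1$. If $w:\mathbb R^n\to[0,1]$ and $(1-w(X))X$ has risk at most $n$ throughout $\mathcal P_n(p,\kappa)$, then $w(x)=0$ for all $x\ne0$.

Thus the orders $\kappa^2$ and $\kappa/\sqrt n$, and the moment exponent $3$, are optimal in Theorem 1. Part (c) also shows that Theorem 2 needs coordinate-dependent weights.

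The threshold $n\ge3$ and the constant $(n-2)^2$ in Theorem 2 are optimal for classical reasons. For standard Gaussian errors and $n\le2$, $X$ is admissible [12]. For $n\ge3$, suppose an estimator has risk at most $n-C/(b'+|\theta|^2)$ for all $\theta$. By Brown's identity [3], the Bayes risk of a prior density $\varphi^2$, with $\varphi\in C_c^\infty$, is at least $n-4\int|\nabla\varphi|^2$. Dilating $\varphi$ gives $C\int\varphi^2/|\theta|^2\le4\int|\nabla\varphi|^2$. The sharp constant in Hardy's inequality then forces $C\le(n-2)^2$.

## 3. A Stein inequality in Hadamard spaces

Besides the triangle inequality, we use two standard facts [13]. The first is the variance inequality
$$e_i:=ET_i^2-r_i^2-\sigma_i^2\ge0 .$$
Write $e_*=\sum_ie_i$ and $M=ES=V+D+e_*$. The second is the CAT(0) inequality
$$d([X_j,\psi_j]_w,\theta_j)^2\le(1-w)R_j^2+wr_j^2-w(1-w)T_j^2,\qquad 0\le w\le 1.$$
For bounded random weights $w_j\ge0$, define
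$$\mathcal G(w)=\sum_jE\big[w_j(R_j^2+T_j^2-r_j^2)-w_j^2T_j^2\big].$$
If all $w_j\le1$, the estimator $\delta_j=[X_j,\psi_j]_{w_j}$ therefore satisfies
$$\mathcal R(\delta)\le V-\mathcal G(w). \tag{4}$$

In statements about one coordinate we drop the index. Note that $|T-r|\le R\le T+r$. For a function $w$ on $[0,\infty)$, put
$$\Delta w(t)=\frac{tw(t)-rw(r)}{t-r}\quad(t\ne r),\qquad \Delta w(r)=w(r).$$

**Lemma 5.** Let $w$ be bounded, nonnegative and nonincreasing, with $tw(t)$ Lipschitz. Then
$$E[w(T)(R^2+T^2-r^2)]\ge2E[R^2\Delta w(T)]+e\,w(r).$$

*Proof.* We have the identity
$$w(T)(R^2+T^2-r^2)-w(r)(T^2-r^2-R^2)=(w(T)+w(r))R^2+(w(T)-w(r))(T^2-r^2).$$
If $T=r$, the right side equals $2R^2\Delta w(T)$. Otherwise put $L=(T+r)\frac{w(T)-w(r)}{T-r}\le0$. The last term is $L(T-r)^2\ge LR^2$, and $w(T)+w(r)+L=2\Delta w(T)$. Take expectations. ∎

This is a one-sided metric analogue of the zero-bias identity of Goldstein and Reinert [7], which [6] applies to Euclidean shrinkage. We use it conditionally on all coordinates but one.

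All statements are invariant under a common rescaling of the metrics, so **we take $b=1$ in Sections 4 and 5**. In Theorem 1(a) this means $a=b=V=1$.

## 4. Proof of Theorem 1

In case (a), the inequalities $2s+18m<1$ and $m\ge s^3$ force $s<0.3$. So $s\le0.3$ in both cases.

Fix one coordinate and condition on the others. Let $c\ge0$ be their contribution to $S$. In this section put
$$\rho(t)=\max(1,\sqrt{c+t^2}),\qquad u=\rho^{-2},\qquad q=t/\rho,\qquad F=u(1-2q^2).$$
Both $\rho$ and $q$ are nondecreasing and 1-Lipschitz, with $\rho\ge1$ and $0\le q\le1$. Hence $(1+R)^{-2}\le u(T)/u(r)\le(1+R)^2$. Jensen's inequality gives
$$(1+\sigma)^{-2}u(r)\le Eu(T)\le(1+\sigma)^2u(r). \tag{5}$$

**Step 1: $\Delta u(t)\ge F(r)-|t-r|\,u(r)$.** This is clear for $t=r$. Otherwise
$$\Delta u(t)=u(r)(1-J),\qquad J=\frac t{t-r}\Big(1-\frac{\rho(r)^2}{\rho(t)^2}\Big),$$
and we need $J\le2q(r)^2+|t-r|$.

If $t<r$, then $\rho(r)^2-\rho(t)^2\le r^2-t^2$, so
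$$J\le\frac{t(t+r)}{\rho(t)^2}\le2q(t)^2+r-t\le2q(r)^2+r-t.$$
If $t>r$, put $c_0=\rho(r)^2-r^2\ge0$. Then $1\le\rho(t)^2\le c_0+t^2$, so
$$J\le\frac{t(t+r)}{c_0+t^2}=2q(r)^2+(t-r)\frac{t(c_0-r^2)+2c_0r}{(c_0+t^2)(c_0+r^2)}.$$
Apply Cauchy–Schwarz to $(t,\sqrt{c_0})$ and $(c_0-r^2,2r\sqrt{c_0})$. The last fraction is at most $(c_0+t^2)^{-1/2}\le1$, as required.

**Step 2: $EF(T)\le F(r)+(4\sigma+\sigma^2)u(r)$.** First, $ET\ge r$. This is trivial for $r=0$, and otherwise follows from
$$2r(ET-r)=ET^2-r^2-E(T-r)^2\ge e\ge0 .$$
Hence $E(r-T)_+\le\frac12E|T-r|\le\sigma/2$. Now take expectations in
$$\begin{aligned}F(T)-F(r)&=(1-2q(T)^2)(u(T)-u(r))+2u(r)(q(r)^2-q(T)^2)\\&\le u(r)\{2R+R^2+4(r-T)_+\}.\end{aligned}$$

**Step 3: summation.** Combine Steps 1 and 2 with (5). Since $\sigma^3\le ER^3$ and $(5+\sigma)(1+\sigma)^2<9$,
$$E[R^2\Delta u(T)]\ge\sigma^2EF(T)-9\,ER^3\,Eu(T).$$
Put $f=1/\max(1,S)$. For coordinate $j$ we have $u(T_j)=f$ and $F(T_j)=f(1-2T_j^2f)$. Using $Sf\le1$, Lemma 5 and (5), we obtain for the common weight $af$
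$$\mathcal G(af)\ge E\Big[a\big\{2V-4s^2-18m+(1+s)^{-2}e_*\big\}f-a^2Sf^2\Big]. \tag{6}$$
Since $Sf^2\le f$, this and (4) prove (b).

For (a), use $4s^2\le2s$ and $(1+s)^{-2}\ge1-2s\ge1-\varepsilon$. With $A=(1-\varepsilon)(1+e_*)$, inequality (6) gives $\mathcal G(f)\ge Eh(S)$, where
$$h(x)=1+A-x\quad(x\le1),\qquad h(x)=A/x\quad(x\ge1).$$
The tangent to $A/x$ at $M=1+D+e_*$ has slope $-A/M^2\ge-1$. It therefore lies below $h$ on $[0,\infty)$. Hence
$$\mathcal G(f)\ge\frac AM=(1-\varepsilon)\frac{1+e_*}{1+D+e_*}\ge\frac{1-\varepsilon}{1+D}.\qquad∎$$

## 5. Proofs of Theorems 2 and 3(a)

### 5.1 One coordinate

For constants $c\ge c'\ge1$, put
$$\rho(t)=\sqrt{c+t^2},\qquad\tau(t)=\sqrt{c'+t^2},\qquad u=\frac1{\rho\tau},\qquad N=\frac{t^2}{\sqrt c\,\rho\,\tau^2}.$$
Call $(u,N)$ an *elementary pair*. A *mixture* $(w,N)$ is a finite nonnegative linear combination of elementary pairs. The function $N$ measures the worst effect of a large error.

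**Lemma 6.** Let $\sigma\le K\le1/10$, $v_0=E[R^2;R\le K]$ and $\ell_0=E[R^2;R>K]$. Every mixture satisfies
$$E[R^2\Delta w(T)]\ge E\big[v_0\,(tw)'(T)-2\ell_0N(T)-8K\sigma^2w(T)\big], \tag{7}$$
$$E[(w(T)-1)_+(T^2+r^2-R^2)]\ge-E\big[(5K^3+4\ell_0)w(T)+4\ell_0N(T)\big]. \tag{8}$$

*Proof.* First take an elementary pair, and let $g(t)=tu(t)$.

**Small errors.** If $|t-r|\le h$, then $c'+t^2\le(c'+r^2)(1+h+h^2)$. The same holds with $c$ in place of $c'$, and with $t$ and $r$ exchanged. Thus
$$(1+h+h^2)^{-1}\le u(t)/u(r)\le1+h+h^2. \tag{9}$$
By Jensen's inequality,
$$u(r)\le1.11\,Eu(T). \tag{10}$$
We have $g'=uk$, where $k=1-t^2/\rho^2-t^2/\tau^2$ satisfies $|k|\le1$ and $|k'|\le2$. So (9) gives
$$|g'(t)-g'(r)|\le(3h+h^2)u(r).$$
It follows that $Eg'(T)\le g'(r)+3.1Ku(r)$. On $\{R\le K\}$ it also follows that $\Delta u(T)\ge g'(r)-3.1Ku(r)$. Here we use the mean value theorem if $T\neq r$, and $u(r)\ge g'(r)$ if $T=r$. By (10),
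$$\Delta u(T)\ge Eg'(T)-8K\,Eu(T)\quad\text{on }\{R\le K\}. \tag{11}$$

**Large errors.** We claim that
$$\Delta u(t)\ge-N(r)\quad\text{for all }t\ge0. \tag{12}$$
We may suppose $\Delta u(t)<0$, so that $t$ and $r$ are positive and distinct. The function
$$H=1/g=\sqrt{t^2+c+c'+cc'/t^2}$$
satisfies $H'(t)\le tg(t)$, and $tg(t)$ is increasing and at most $1$. Also
$$-\Delta u(t)=g(t)g(r)\frac{H(t)-H(r)}{t-r},\qquad N(r)=g(r)^2\frac{\rho(r)}{\sqrt c}.$$
If $t>r$, then $g(t)<g(r)$ and the difference quotient is at most $1$. If $t<r$, then $g(t)\le1/\sqrt c$ and the quotient is at most $rg(r)\le\rho(r)g(r)$. Both cases give (12).

Next write $N=uy$, where $y=t^2/(\sqrt c\,\tau)$ is 2-Lipschitz. The event $\{R\le2\sigma\}$ has probability at least $3/4$. On this event, (9) gives $N(r)\le1.24\{N(T)+4\sigma u(T)\}$. Hence
$$N(r)\le2EN(T)+8K\,Eu(T). \tag{13}$$
Use (11) on $\{R\le K\}$ and (12)–(13) on $\{R>K\}$. This proves (7) for elementary pairs. By linearity, (7), (10) and (13) hold for mixtures.

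**Proof of (8).** Put $\chi=(w-1)_+$ and $Z=T^2+r^2-R^2$. Then $EZ=2r^2+e\ge0$ and $|Z|\le2Tr$.

Suppose $r\le K$. Each elementary $u$ satisfies $|u'|\le u\le u(0)\le(1+r^2)u(r)$. So $\chi$ is Lipschitz with constant $1.01w(r)$. Since $|Z|\le2K(K+R)$,
$$E[\chi(T)Z]\ge E[(\chi(T)-\chi(r))Z]\ge-2.02Kw(r)\,E[R(K+R)]\ge-5K^3Ew(T).$$

Suppose $r>K$. If $Z<0$, then $R>r>K$ and
$$-Z\le\min(R^2,2Tr)\le2R^2\min(1,T/r)\le2R^2\tau(T)/\tau(r).$$
For an elementary pair it follows that
$$-u(T)Z\le\frac{2R^2}{\sqrt c\,\tau(r)}=\frac{2R^2(c+r^2)}{\sqrt c\,\rho(r)^2\tau(r)}\le2R^2\{u(r)+N(r)\}.$$
Sum over the mixture and use $0\le\chi\le w$, (10) and (13). This gives
$$E[\chi(T)Z]\ge-2\ell_0\{w(r)+N(r)\}\ge-4\ell_0E[w(T)+N(T)].\qquad∎$$

### 5.2 Summing over coordinates

Return to the notation of (1), with $b=1$, and put
$$f=\frac1{\rho^2},\qquad\phi_i=\frac{T_i^2}{\rho^3\rho_i},\qquad\Phi=\sum_i\phi_i .$$
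The quantity $\rho_j$ does not depend on $T_j$. As a function of $t=T_j$, the weight $W_j$ is therefore a mixture with $c=\rho_j^2$. Its first term has $c'=c$. The term indexed by $i$ has $c'=\rho_j^2-T_i^2\ge1$ and coefficient $\eta T_i^2/\rho_j^2$. The associated function $N$ is
$$N_j=\phi_j+\eta\sum_{i:\,i\ne j}\frac{T_i^2T_j^2}{\rho\,\rho_i^2\rho_j^3}.$$

**Lemma 7.** Let $0\le v_j\le s^2$ and $\sum_jv_j\ge v$. Then, pointwise,
$$\sum_jv_j\frac{\partial(T_jW_j)}{\partial T_j}\ge(v-2s^2)(f+\eta\Phi)-2\eta s^2f, \tag{14}$$
$$\sum_jN_j\le5\Phi,\qquad W_j\le2(f+\eta\Phi),\qquad\sum_jT_j^2W_j^2\le(1+\sqrt2\eta)^2f. \tag{15}$$

*Proof.* We use two facts repeatedly: $\rho_i^2+\rho_j^2\ge\rho^2$ for $i\ne j$, and $\sum_{i:\,i\ne j}T_i^2\le\rho_j^2$. Summing over ordered pairs,
$$Q:=\sum_{i\ne j}\frac{T_i^2T_j^2}{\rho_i^2\rho_j^2}\le\frac1{\rho^2}\sum_{i\ne j}T_i^2T_j^2(\rho_i^{-2}+\rho_j^{-2})\le2 .$$

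In (14), the first term of $W_j$ contributes $f\sum_jv_j(1-2T_j^2/\rho^2)\ge(v-2s^2)f$. The second contributes $\eta$ times
$$\begin{aligned}\sum_{i\ne j}\frac{v_jT_i^2}{\rho_j^2\rho\rho_i}\Big(1-\frac{T_j^2}{\rho_i^2}-\frac{T_j^2}{\rho^2}\Big)&\ge\sum_i\phi_i\sum_{j:\,j\ne i}v_j\Big(1-\frac{T_j^2}{\rho_i^2}\Big)-s^2fQ\\&\ge(v-2s^2)\Phi-2s^2f .\end{aligned}$$
This proves (14).

Next, $\rho_i^2\rho_j^3\ge\frac12\rho^2\min(\rho_i,\rho_j)^3$ for $i\neq j$. Hence
$$\sum_{i\ne j}\frac{T_i^2T_j^2}{\rho\rho_i^2\rho_j^3}\le\frac2{\rho^3}\sum_{i\ne j}T_i^2T_j^2(\rho_i^{-3}+\rho_j^{-3})\le4\Phi,$$
which gives the first bound in (15).

The inequality $\rho_j^{-2}\le\rho^{-2}(1+\rho_i^2/\rho_j^2)$ shows that the sum in (1) is at most $\Phi+f$. This gives the second bound.

Finally, for fixed $j$ the coefficients $T_i^2/\rho_j^2$, $i\neq j$, sum to at most $1$. By Cauchy–Schwarz,
$$\sum_jT_j^2\Big(\sum_{i:\,i\ne j}\frac{T_i^2}{\rho_j^2}\frac1{\rho\rho_i}\Big)^2\le fQ\le2f .$$
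Since $Sf^2\le f$, Minkowski's inequality gives the third bound. ∎

Now suppose that
$$\sigma_j\le s\le K\le\tfrac1{10},\qquad E[R_j^2;R_j>K]\le\ell,\qquad\sum_jE[R_j^2;R_j\le K]\ge v,$$
and put $B=v-2s^2-16nKs^2$. Apply Lemma 5 and (7) to each coordinate, conditionally on the others. Summing by Lemma 7 gives
$$\frac{\mathcal G(aW)}a\ge E\Big[2B(f+\eta\Phi)-20\ell\,\Phi-\big\{4\eta s^2+(1+\sqrt2\eta)^2a\big\}f\Big]+\frac{e_*}{1+M}. \tag{16}$$
For the last term we used $E[W_j|_{T_j=r_j}]\ge1/(1+M)$. This follows from $W_j\ge f$, Jensen's inequality and $r_j^2\le ET_j^2$.

It remains to truncate the weights at $1$. If $\chi=(w_j-1)_+$, replacing $w_j$ by $\min(1,w_j)$ changes the $j$-th integrand of $\mathcal G$ by exactly
$$\chi\,(T_j^2+r_j^2-R_j^2)+\chi^2T_j^2 .$$
So (8) and (15) give
$$\frac{\mathcal G(\min(1,aW))}a\ge\frac{\mathcal G(aW)}a-E\big[2n(5K^3+4\ell)(f+\eta\Phi)+20\ell\,\Phi\big]. \tag{17}$$
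Also, for $0\le\Gamma\le V$, Jensen's inequality gives
$$\Gamma Ef+\frac{e_*}{1+M}\ge\frac{\Gamma+e_*}{1+V+D+e_*}\ge\frac\Gamma{1+V+D}. \tag{18}$$

### 5.3 Proof of Theorem 2

With $b=1$, the hypothesis on $b$ reads $K^3\le\eta\sigma^2/126$. Since $\sigma\le K$, this implies $K<1/10$. Take $s=\sigma$, $\ell=\eta\sigma^2/30$ and $v=n(\sigma^2-\ell)$. Since $n\le3(n-2)$,
$$B':=B-n(5K^3+4\ell)\ge a-n(5\ell+21K^3)\ge a-\frac{n\eta\sigma^2}3\ge(1-\eta)a .$$
Combine (16) and (17), and use $a\ge\sigma^2$. The coefficient of $\Phi$ is
$$2\eta B'-40\ell\ge\eta\sigma^2\big(1.8-\tfrac43\big)>0 .$$
The coefficient of $f$ is at least
$$a\{2-6\eta-(1+\sqrt2\eta)^2\}\ge(1-10\eta)a .$$
Now (18), with $\Gamma=(1-10\eta)a$, and (4) prove (3).

For unequal variances we use inverse-variance weighting, as Berger [1] does in the Gaussian case. Let $\tilde w$ and $\tilde{\mathcal G}$ be the weights and the gain functional in the rescaled metrics. We have just proved that $\tilde{\mathcal G}(\tilde w)>0$. Put $w_j=c_j\tilde w_j$, where $c_j=\min_i\sigma_i^2/\sigma_j^2\le1$. Since $c_j^2\le c_j$,
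$$\mathcal G(w)\ge(\min_i\sigma_i^2)\,\tilde{\mathcal G}(\tilde w)>0.\qquad∎$$

### 5.4 Proof of Theorem 3(a)

With $b=1$ we have $K=1/(16n)$. Take $\eta=1$, $a=\ell=s^2$ and $v=13s^2$, so that $B=10s^2$. No truncation occurs, because $aW_j\le2s^2\le1$.

In (16), the coefficient of $\Phi$ is zero. The coefficient of $f$ is $\{16-(1+\sqrt2)^2\}s^2\ge10s^2$. Apply (18) with $\Gamma=10s^2$, and then (4). ∎

## 6. The dichotomy and the lower bounds

### Proof of Theorem 3(b)

Let $s^2>0$ bound the second moments of the laws in $\mathcal F$.

Suppose the point mass at $0$ is not in the weak closure of $\mathcal F$. Then some $\epsilon\in(0,1)$ satisfies $P(R>\epsilon)\ge\epsilon$ for every law in $\mathcal F$. With $K=s\sqrt{2/\epsilon}$, Chebyshev's inequality gives $E[R^2;R\le K]\ge\epsilon^3/2$. So part (a) applies when $n\ge26s^2/\epsilon^3$.

Otherwise, choose $F_k\in\mathcal F$ converging weakly to that point mass. Let $\xi_k\in\mathbb R^n$ have independent symmetric coordinates whose absolute values have law $F_k$. The second moments are bounded, so $E|\xi_k|\to0$.

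Suppose $\delta(x)=x+g(x)$ has risk at most $V$ throughout the model. Then $E|\xi_k+g(\theta+\xi_k)|^2\le E|\xi_k|^2$ for all $\theta$ and $k$. Therefore
$$E|g(\theta+\xi_k)|^2\le4ns^2,\qquad E|g(\theta+\xi_k)|^2\le2E\big[|\xi_k|\,|g(\theta+\xi_k)|\big]. \tag{19}$$
Put $I=\sup_y\int_{|x-y|\le1}|g(x)|^2dx$, and take $k$ so large that $P(|\xi_k|\le1)\ge1/2$. Integrate (19) over $|\theta-y|\le2$ and take the supremum over $y$.

The first inequality gives $I<\infty$. The integral of $|g|$ over any ball of radius $2$ is then at most $C_n\sqrt I$. So the second inequality gives
$$I/2\le2C_n\sqrt I\,E|\xi_k|\to0 .$$
Thus $g=0$ almost everywhere. By Fubini's theorem, the risk of $\delta$ under $X=\theta+\xi_1$ equals $V$ for almost every $\theta$. ∎

### Proof of Theorem 4

In (a) and (b) we use $|\delta^{MH}-X|=\min(|X|,n/|X|)\le\sqrt n$.

**(a)** Take $|\theta|^2=n$. Let $X_i-\theta_i$ equal $\pm\kappa$ with probability $1/(2\kappa^2)$ each, and $0$ otherwise. This law is in $\mathcal P_n(3,\kappa)$. Put $x=\sqrt n/\kappa<1/2$.

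With probability at least $1-x^2$ we have $X=\theta$. Then $\delta^{MH}=0$ and the loss is $n$. Otherwise $|X-\theta|\ge\kappa$, so $|\delta^{MH}-\theta|\ge(1-x)|X-\theta|$. Hence
$$\mathcal R(\delta^{MH})\ge n(1-x^2)+n(1-x)^2=2n(1-x)>n .$$

**(b)** Put $\pi=\kappa/(16n^{3/2})$. Let $X_i$ be symmetric, with $|X_i|=2\sqrt n$ with probability $\pi$, $|X_i|=1$ with probability $1-4n\pi$, and $X_i=0$ otherwise. The variance is $1$, and the third absolute moment is at most $1+\kappa/2\le\kappa$.

With probability at least $n\pi/2$, some $|X_i|$ equals $2\sqrt n$. The loss is then at least $n$. So the risk is at least $n^2\pi/2=\kappa\sqrt n/32$.

**(c)** Suppose $w(z)>0$ for some $z\ne0$. After permuting and reflecting coordinates, we may assume $z_1>0$. For $i\ge2$, let $X_i$ be uniform on $\{z_i,z_i+2\}$. Then $|\sum_{i\ge2}X_i(X_i-\theta_i)|\le C$ for a constant $C$.

For $t>0$ put $G(t)=t\,Ew(t,X_2,\dots,X_n)\ge0$. Then $G(z_1)>0$. Let $X_1$ have any finitely supported law on $(0,\infty)$ allowed by the class. By conditional Jensen and the inequality $2CG/t\le G^2/2+2C^2/t^2$,
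$$\begin{aligned}0&\ge E\big[w(X)^2|X|^2-2w(X)\langle X,X-\theta\rangle\big]\\&\ge E\big[\tfrac12G(X_1)^2-2(X_1-\theta_1)G(X_1)-2C^2X_1^{-2}\big].\end{aligned} \tag{20}$$

Fix $\beta\in(p,3)$. For large $L$ put $\theta_1=z_1+L$. Give $X_1$

- mass $L^{-\beta}$ at $z_1$,
- masses $p_\pm=\frac12(1-L^{2-\beta}\pm L^{1-\beta})$ at $\theta_1\pm1$,
- the remaining mass at $\theta_1$.

This law has mean $\theta_1$ and variance $1$. Its $p$-th absolute central moment is at most $1+L^{p-\beta}\le\kappa$. Also $EX_1^{-2}=O(L^{-2})$.

With $G_\pm=G(\theta_1\pm1)$, inequality (20) yields
$$2p_-(G_+-G_-)\ge\tfrac12p_+G_+^2-2L^{1-\beta}G_++2L^{1-\beta}G(z_1)-O(L^{-2}).$$
Since $\beta>2$,
$$2L^{1-\beta}G_+\le\tfrac14p_+G_+^2+4L^{2-2\beta}/p_+=\tfrac14p_+G_+^2+O(L^{-2}).$$
Since $\beta<3$, the term $2L^{1-\beta}G(z_1)$ exceeds the $O(L^{-2})$ terms for large $L$. Using $p_+\ge p_-$, we conclude that
$$G(t+2)-G(t)>G(t+2)^2/8\quad\text{for all large }t .$$
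For such a $t$, the nonnegative sequence $G(t+2k)$ is strictly increasing and bounded by $8$. Its limit $y$ is positive and satisfies $0\ge y^2/8$, a contradiction. ∎
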